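\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}

\newcommand{\Abb}{{\mathbb A}}
\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Gbb}{{\mathbb G}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Qbb}{{\mathbb Q}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qede}{\hfill$\lrcorner$}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ob}{ob}

\title{A universal formula for characteristic numbers of smooth plane curves}
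\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that six power series, independent of $d$, give the number of smooth plane curves of degree $d\ge 5$ tangent to $k$ general lines and containing the complementary number of general points, for all $k\le 3d-3$. This range contains $d-1$ numbers affected by excess intersection; formulas in all degrees were known for two of them. The result follows from an exponential formula for the Segre class of the scheme of nonreduced curves along the locus of curves with a double line. We compute the series through order four. This yields three further characteristic numbers in every degree $d\ge 6$.
\end{abstract}

\maketitle

%%%

\section{Introduction}\label{sec:intro}

Complex plane curves of degree $d$ form a projective space $\Pbb^M$, with $M=d(d+3)/2$. The {\em characteristic number\/} $N_k(d)$ counts the smooth ones that are tangent to $k$ general lines and pass through $M-k$ general points. Maillard and Zeuthen found these numbers for cubics, and Zeuthen for quartics, in the 1870s. Proofs came more than a century later (\cite{cubics}, \cite{KS}, \cite{Vakil}), and the list for quintics has just been announced (\cite{Kr}). Each of these computations is tailored to one degree. The purpose of this paper is to determine how the characteristic numbers depend on $d$, up to the point where curves with a triple line begin to contribute.

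Tangency to a line is a condition of degree $2d-2$. These conditions define a subscheme $B\subseteq \Pbb^M$ supported on the nonreduced curves, and the problem is equivalent to the computation of the Segre class of $B$. In terms of Aluffi's tensored Segre classes (\cite[Theorem~1.2]{tensored}; see also \cite{cubics}),
\[
\iota_*\, s(B,\Pbb^M)^{\cO(2-2d)}=\sum_k \left((2d-2)^k-N_k(d)\right)[\Pbb^{M-k}]\quad.
\]
The scheme $B$ has codimension $2d-1$, so $N_k(d)=(2d-2)^k$ for $k\le 2d-2$. If $s_i$ denotes the degree of the part of $s(B,\Pbb^M)$ of codimension $2d-1+i$ in $\Pbb^M$, then the remaining numbers are given by
\begin{equation}\label{eq:defect}
\Delta_j(d):=(2d-2)^{2d-1+j}-N_{2d-1+j}(d)
=\sum_{i=0}^j\binom{2d-1+j}{j-i}(2d-2)^{j-i}s_i\quad.
\end{equation}
Aluffi computed $\Delta_0(d)$ and $\Delta_1(d)$ for all $d$ in \cite{two}; see also \cite{vG}. To our knowledge, no further characteristic number has been obtained in arbitrary degree. Our main result covers all $j\le d-2$.

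\begin{theorem}\label{thm:main}
There are power series $A, Q_0,\dots,Q_4\in \Qbb[[q]]$, with $A(0)=2$, such that for all $d\ge 5$ and $0\le j\le d-2$ the number $\Delta_j(d)$ is the coefficient of $q^j$ in
\[
\bigl(1+(2d-2)q\bigr)^{2d-1+j}\, A(q)^d\, \bigl(Q_0(q)+d\,Q_1(q)+\cdots+d^4Q_4(q)\bigr)\quad.
\]
\end{theorem}

\begin{corol}\label{cor:poly}
For every $j\ge 0$ there is a polynomial $P_j$, of degree $2j+4$ and with leading coefficient $2^{2j-3}/j!$, such that
\[
N_{2d-1+j}(d)=(2d-2)^{2d-1+j}-2^dP_j(d)\qquad\text{for all $d\ge \max(5,j+2)$.}
\]
\end{corol}

Theorem~\ref{thm:main} is the numerical form of a statement about the Segre class itself. Let $V_n$ be the space of ternary forms of degree $n$, and let $Z=\Pbb(V_1)\times \Pbb(V_{d-2})$. The map $(y,h)\mapsto y^2h$ identifies the open set $Z^\circ\subseteq Z$ where $yh$ is reduced with an open subset of $B_{\rm red}$. Denote by $\ell$ and $H$ the pull-backs to $Z$ of the hyperplane classes of $\Pbb(V_1)$ and $\Pbb^M$. Chow groups are taken with rational coefficients.

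\begin{theorem}\label{thm:exp}
There is a series $\Lambda=\Lambda_0(H)+\Lambda_1(H)\,\ell+\Lambda_2(H)\,\ell^2$ without constant term, where $\Lambda_0,\Lambda_1,\Lambda_2\in \Qbb[[H]][d]$ have degree at most $1,2,2$ in $d$, such that for all $d\ge 4$
\[
s(B,\Pbb^M)|_{Z^\circ}=2^{d-2}\exp(\Lambda)\cap [Z^\circ]
\]
in codimension $\le d-2$ in $Z^\circ$.
\end{theorem}

The first terms of $\Lambda$ can be found without any blow-up.

\begin{theorem}\label{thm:expl}
Up to terms of degree $\ge 5$ in $H$ and $\ell$,
\begin{align*}
\Lambda={}&-\frac{5(d+1)}2H-\frac{5d^2-d-42}4\,\ell\\
&+\frac{14d-1}8H^2+\frac{14d^2-49d+138}8H\ell-\frac{47d^2-193d+630}{16}\,\ell^2\\
&-\frac{41d+59}{24}H^3-\frac{41d^2-46d-714}{16}H^2\ell+\frac{164d^2+275d-3342}{16}H\ell^2\\
&+\frac{209d+280}{128}H^4+\frac{209d^2-470d+3276}{64}H^3\ell
-\frac{3090d^2-2535d+67698}{128}H^2\ell^2\quad.
\end{align*}
\end{theorem}

Put $e=d(d-1)$. We will see that, for $d\ge 5$ and modulo $q^{d-1}$,
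\begin{equation}\label{eq:degrees}
\sum_i s_iq^i\equiv 2^{d-2}\exp(\Lambda_0(q))\left(\frac{e(e+2)}2+eq\,\Lambda_1(q)
+q^2\Bigl(\Lambda_2(q)+\frac{\Lambda_1(q)^2}2\Bigr)\right)\quad.
\end{equation}
Thus Theorem~\ref{thm:expl} determines the six series modulo $q^5$, and it gives $N_k(d)$ for all $k\le 2d+3$ and $d\ge 6$. The first two formulas are those of \cite{two},
\begin{align*}
\Delta_0(d)&=2^{d-3}d(d-1)(d^2-d+2)\quad,\\
\Delta_1(d)&=2^{d-4}d(d-1)(8d^4-21d^3+19d^2-20d+32)\quad,
\end{align*}
and the next one, valid for $d\ge 5$, is
\begin{multline}\label{eq:third}
\Delta_2(d)=2^{d-7}\bigl(128d^8-608d^7+898d^6-528d^5\\
+1395d^4-2438d^3-49d^2+1174d+504\bigr)\quad.
\end{multline}

\begin{example}\label{ex:sextics}
For quintics and sextics, we obtain the whole range $k\le 3d-3$.
\[
\begin{array}{c|rr|rr}
j & s_j\ (d=5) & N_{9+j}(5) & s_j\ (d=6) & N_{11+j}(6)\\ \hline
0 & 1760 & 134215968 & 7680 & 99999992320\\
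1 & -29520 & 1073630544 & -150240 & 999999228640\\
2 & 265941 & 8586071211 & 1561308 & 9999958065892\\
3 & -1708867 & 68622101347 & -11472666 & 99998364553546\\
4 & & & 66954798 & 999948787411102
\end{array}
\]
\qede\end{example}

The theorems do not reach $k\ge 3d-2$, and we do not have a closed expression for the universal series.

The scheme structure of $B$ at $y^2h$ gets more complicated as the contact of $h$ with the line $y=0$ gets worse, and we do not try to resolve it. Instead, we show in \S\ref{sec:cone} that a point of the normal cone of $B$ is a rational section of $\cO(d)$ on the line, and that the multiplicity of the cone at that point is a product of local factors. In \S\ref{sec:univ} we deduce that the equivariant Segre class is determined by one series independent of $d$. This proves Theorems~\ref{thm:main} and~\ref{thm:exp}. Theorem~\ref{thm:expl} is proven in \S\ref{sec:first}, by evaluating that series at ten quasihomogeneous curves.

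Theorem~\ref{thm:main} is modeled on G\"ottsche's formula for numbers of nodal curves (\cite{Go}). The passage from local conditions to universal classes in \S\ref{sec:univ} is in the spirit of the work of Kazarian \cite{Ka} and Rennemo \cite{Re} on isolated singularities. Fixing a universal class by restricting it to quasihomogeneous examples is Rim\'anyi's method (\cite{Ri}). The equation we impose at those examples is a local, equivariant form of the fact that the Segre zeta function takes the value $1$ at infinity (\cite[Remark~4.4]{tensored}, \cite{zeta}). Finally, Kretschmer \cite{Kr} treats cubic and quartic hypersurfaces by explicit weighted blow-ups, and announces without proof all the characteristic numbers of plane quintics. We make no claim of priority for the quintic values in Example~\ref{ex:sextics}.

%%%

\section{The normal cone}\label{sec:cone}

Fix the line $L=\{y=0\}$ and let $n=d-2\ge 2$. We call a form or a germ $h$ {\em admissible\/} if $yh$ is reduced, and we write $a=h|_L$. For $p\in L$, with completed local ring $\cO_p=\Cbb[[x,y]]$, let
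\[
m_p=\ord_p a\quad,\qquad \tau_p=\dim \cO_p/(h,h_x,yh_y)\quad.
\]
Thus $\tau_p$ is finite, and it vanishes if and only if $m_p\le 1$. For a form $h$ we let $\tau(h)=\sum_{p\in L}\tau_p$. We denote by $\hat B\subseteq V_d$ the affine cone over $B$, and by $C$ the normal cone of $\hat B$ in $V_d$.

\subsection{Critical values}\label{ss:crit}
Let $R$ be an Artin local $\Cbb$-algebra, and let $f\in R[[x,y]]$ lift $y^2h$, with $h$ admissible. View $f$ in $(R\otimes \Cbb((x)))[[y]]$. By Hensel's lemma there is a unique $y_0\in \fm_R\otimes\Cbb((x))$ with $f_y(x,y_0)=0$. Let
\[
w(f):=f(x,y_0)\in \fm_R\otimes \Cbb((x))\quad,
\]
so that $f=w(f)+u\cdot(y-y_0)^2$ for a unit $u$. This expression has the following consequences.
\begin{itemize}
\item[(i)] $w(f)=0$ if and only if $f$ is a unit times the square of a lift of $y$. Hence this condition is preserved by multiplication by units, and by coordinate changes whose reduction preserves $L$.
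\item[(ii)] Let $R'\to R$ be a small extension with kernel $\Cbb\,\theta$. Assume $w(f)=0$, and let $\tilde f$ lift $f$ to $R'$. Then $w(\tilde f)=\theta\,\omega(\tilde f)$ with $\omega(\tilde f)\in\Cbb((x))$, and
\[
\omega(\tilde f+\theta g)=\omega(\tilde f)+g|_L\qquad\text{for } g\in \Cbb((x))[[y]]\quad.
\]
\end{itemize}
By (i) and (ii), $\omega(\tilde f)$ transforms as a section on $L$ of the line bundle in which $f$ takes values. Its polar part
\[
\ob(f,R')\in \cP:=\Cbb((x))/\Cbb[[x]]
\]
is independent of the lift. It is not affected by units and coordinate changes that are trivial modulo $\fm_R$.

\begin{lemma}\label{lem:base}
Let $h\in V_n$ be admissible. A lift $f\in R\otimes V_d$ of $y^2h$ is an $R$-point of $\hat B$ if and only if $w(f)=0$.
\end{lemma}

\begin{proof}
The ideal of $\hat B$ is generated by the discriminants of the restrictions to lines. It suffices to use the lines through points $o$ off the curve $yh=0$. Given such a point, choose coordinates with $o=(0:1:0)$. Over $R\otimes\Cbb(x)$, the polynomial $f$ is the product of a quadratic factor lifting $y^2$ and of a factor lifting the separable polynomial $h$. Therefore
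\begin{equation}\label{eq:disc}
\Disc_y f=u\cdot w(f)\quad,\qquad u\equiv -4a^3\Disc_y h\not\equiv 0 \pmod{\fm_R}\quad.
\end{equation}
So the discriminants along the lines through $o$ all vanish precisely when $w(f)=0$. By (i), this condition does not depend on $o$.
\end{proof}

\subsection{The local model}\label{ss:local}
For an admissible germ $h\in \cO=\Cbb[[x,y]]$, let $D_h(R)$ be the set of lifts $f$ of $y^2h$ with $w(f)=0$, up to units and coordinate changes trivial modulo $\fm_R$. By (ii), the tangent space of $D_h$ is $y\cO$ modulo the ideal of $y^2h$ and its partial derivatives. Dividing by $y$, it is
\[
T_h=\cO/(yh,\,yh_x,\,2h+yh_y)\quad.
\]
It fits in an exact sequence
\begin{equation}\label{eq:seq}
\cO/(h,h_x,yh_y)\overset{y}\longrightarrow T_h\longrightarrow \cO/(y,h)\longrightarrow 0\quad.
\end{equation}
Let $b_1,\dots,b_\nu\in\cO$ give a basis of $T_h$, and let $P=\Cbb[[u_1,\dots,u_\nu]]$. Write
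\[
w\Bigl(y^2h+y\sum u_ib_i\Bigr)=w_++w_-\quad,
\]
where $w_-$ collects the negative powers of $x$. The coefficients of both summands lie in $\fm_P^2$. Let $J\subseteq P$ be the ideal generated by the coefficients of $w_-$, and let $F=y^2h+y\sum u_ib_i-w_+$. Note that $w(F)=w_-$.

\begin{lemma}\label{lem:hull}
The pair $(P/J,F)$ is a hull of $D_h$.
\end{lemma}

\begin{proof}
The map on tangent spaces is bijective by construction, so we check smoothness. Let $R'\to R$ be a small extension, let $f$ be the image of $F$ under a map $P/J\to R$, and let $f'$ be a lift of $f$ with $w(f')=0$. Lift the map to $P\to R'$, and write the image of $F$ as $f'+\theta g$. By (ii), the image of $w_-$ is $\theta g|_L$. This is both regular and purely polar, hence zero. So the lift kills $J$, and $y$ divides $g$. After changing the images of the $u_i$ by multiples of $\theta$, the class of $g/y$ in $T_h$ vanishes. The image of $F$ is then equivalent to $f'$.
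\end{proof}

A nonzero functional $\zeta\in (J/\fm_PJ)^\vee$ determines the small extension
\[
P/(\ker\zeta+\fm_P^N)\to P/(J+\fm_P^N)\quad,\qquad N\gg0\quad.
\]
The corresponding element $\ob\in\cP$ is $\zeta(w_-)$. Since the coefficients of $w_-$ generate $J$, this embeds $(J/\fm_PJ)^\vee$ in $\cP$. In particular, it embeds in $\cP$ the closed fiber of the normal cone of $J$.

\begin{defin}\label{def:mu}
For $\omega\in\cP$, we let $\mu(h,\omega)$ be the multiplicity of the normal cone of $J$ at the point $\omega$ of its closed fiber. If $\omega$ is not such a point, we let $\mu(h,\omega)=0$.
\end{defin}

Hulls are unique up to isomorphism, $J\subseteq\fm_P^2$, and $\ob$ is intrinsic. Therefore $\mu$ is well defined. It is also invariant when a unit and a formal coordinate change preserving $L$ are applied to both $y^2h$ and $\omega$.

\begin{example}\label{ex:transverse}
If $h$ is a unit, then $\mu(h,\omega)$ is $1$ for $\omega=0$ and $0$ otherwise. If $h=x$, then $F=xy^2+uy$, $w(F)=-u^2/4x$ and $J=(u^2)$. So at a point where $h$ is transverse to $L$ we have $\mu(h,\omega)=2$ if $\omega$ has at most a simple pole, and $\mu(h,\omega)=0$ otherwise.
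\qede\end{example}

\subsection{Versality}

\begin{lemma}\label{lem:versal}
{\rm (a)} If $h\in V_n$ is admissible and $\tau(h)\le 2n+1$, then the map $V_n\to\bigoplus_{p\in L}\cO_p/(h,h_x,yh_y)$ is surjective.

{\rm (b)} The admissible $h\in V_n$ with $\tau(h)>2j$ form a set of codimension $>j$.
\end{lemma}

\begin{proof}
(a) A scheme of length $\le 2n+1$ imposes independent conditions in degree $n$ unless a line meets it in length $\ge n+2$ (\cite[Lemma~34]{BGI}). Our scheme lies on $h$, so it meets a line not contained in $h$ in length $\le n$. A line contained in $h$ differs from $L$, so we may take it to be $x=0$. The restriction of $h_x$ to this line is nonzero, of degree $n-1$, and we conclude in the same way.

(b) Let $s$ be the number of points of $h\cap L$, and let $\delta$ be the sum of the $\delta$-invariants $\delta_p$ of $h$ at these points. The colength of $(h_x,yh_y)$ at $p$ is the Milnor number plus $m_p-1$, so $\tau_p\le 2\delta_p+m_p-1$. Hence $\tau(h)\le 2(\delta+n-s)$. It suffices to show that a family with constant $s$ and $\delta$ has codimension at least $\delta+n-s$.

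The binary form $a$ varies in a set of codimension at least $n-s$. Fix $a$, and let $yg$, with $g\in V_{n-1}$, be a tangent vector to the resulting subfamily at a general point. There the branches of $h$ at the points of $L$ can be parametrized simultaneously as $(x(u),u^r)$, with $x(0)$ constant in the family. On each branch, $yg=-h_x\dot x$ with $\dot x(0)=0$, and $h_x/u^{r-1}$ generates the conductor. So $g$ lies in the conductor. The conductor of a reduced curve of degree $n$ imposes independent conditions in degree $n-1$, so $g$ satisfies $\delta$ independent conditions.
\end{proof}

\subsection{The product formula}
Let $h\in V_n$ be admissible, and let $I$ be the ideal of $\hat B$ in the completed local ring $P'$ of $V_d$ at $y^2h$. As above, a functional $\zeta\in (I/\fm I)^\vee$ determines a small extension. Applying (ii) to the universal form, we obtain a rational section $\omega$ of $\cO_L(d)$ that is regular where $a\ne0$. By \eqref{eq:disc},
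\[
\omega=-\frac{\zeta(\Disc_yf)}{4a^3\Disc_yh}\quad.
\]
So $\omega$ depends algebraically on the point of $C_{\rm red}$. By Lemma~\ref{lem:base}, the map $\zeta\mapsto\omega$ is injective. We may therefore write the points of $C$ over $y^2h$ as pairs $(h,\omega)$.

\begin{prop}\label{prop:product}
Assume $\tau(h)\le 2n+1$, and let $\omega$ be any rational section of $\cO_L(d)$. The multiplicity of $C$ at $(h,\omega)$ is
\[
\prod_{p\in L}\mu(h_p,\omega_p)\quad,
\]
where $h_p$ is the germ of $h$ and $\omega_p$ is the polar part of $\omega$ at $p$. In particular, $(h,\omega)$ belongs to $C$ if and only if this product is not zero.
\end{prop}

\begin{proof}
We claim that the natural map from the germ of $\hat B$ to $\prod_{a(p)=0}D_{h_p}$ is smooth. Let $f$ be an $R$-point of the germ. Let $f'_p$ be local lifts of $f$ to a small extension $R'$, with $w(f'_p)=0$. Choose any lift $\tilde f\in R'\otimes V_d$, and write $\tilde f=f'_p+\theta g_p$.

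By (ii), $\omega(\tilde f)$ is regular at each zero of $a$, hence everywhere. So it is the restriction to $L$ of some $g\in V_d$. Replacing $\tilde f$ by $\tilde f-\theta g$, we may assume that $\tilde f$ is a point of $\hat B$ and that $y$ divides every $g_p$. By \eqref{eq:seq} and Lemma~\ref{lem:versal}(a), the map $V_{d-1}\to\bigoplus T_{h_p}$ is surjective. Subtracting an element of $\theta yV_{d-1}$, we can then make $\tilde f$ equivalent to $f'_p$ for all $p$. This proves the claim.

A ring that is smooth over a functor with a hull is a power series ring over the hull, compatibly with the maps to the functor (\cite[\S2.2]{Se}). The tangent space of $\hat B$ is $yV_{d-1}$, which has codimension $d+1$. Hence there is an isomorphism
\[
P'\cong \Bigl(\widehat{\textstyle\bigotimes}_p P_p\Bigr)[[z_0,\dots,z_d,z'_1,z'_2,\dots]]
\]
under which $I$ is generated by the ideals $J_p$ and by $z_0,\dots,z_d$. The normal cone of $I$ is thus the product of the normal cones of the $J_p$ with a smooth factor, and
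\begin{equation}\label{eq:split}
(I/\fm I)^\vee=\Cbb^{d+1}\oplus\bigoplus_p(J_p/\fm J_p)^\vee\quad.
\end{equation}
Since $\ob$ is intrinsic, the component of $\zeta$ at $p$ is $\omega_p$. The summand $\Cbb^{d+1}$ injects into the space of regular sections of $\cO_L(d)$, so it fills that space. The statement follows, as multiplicities are multiplicative in products.
\end{proof}

%%%

\section{Universality}\label{sec:univ}

Fix an integer $c$, and assume $c\le 2n+1$. Let $U\subseteq V_n$ be the open set of admissible $h$ with $\tau(h)\le c$. Since $\mathrm{GL}_3$ acts transitively on lines, the cycle $[C]$ restricts over $y^2U$ to a cycle $C_U$ of pure dimension $\dim V_n+2d-1$. Its multiplicities are given by Proposition~\ref{prop:product}. We will use the section
\[
v=a\,\omega\qquad\text{of}\qquad\cL=\cO_L(2d-2)
\]
in place of $\omega$. By Example~\ref{ex:transverse}, on $C_U$ the section $v$ has poles only where $m_p\ge 2$.

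Let $T$ be the torus scaling the coordinates $x,y,z$ and the equation of the curve. Its fixed points on $L$ are $0=(0:0:1)$ and $\infty=(1:0:0)$. Denote by $\eps,\eta,\chi$ the weights at $0$ of the tangent bundle of $L$, of the normal bundle of $L$, and of the bundle in which $h$ takes values. The corresponding weights at $\infty$ are $-\eps$, $\eta-\eps$, $\chi-n\eps$. The coefficient of $x^iy^j$ in $h$ has weight $\chi-i\eps-j\eta$. The bundles in which $\omega$ and $v$ take values have weights
\[
\phi=\chi+2\eta\quad,\qquad \psi=2\chi+2\eta
\]
at $0$.

We let a further copy of $\Gbb_m$, with weight $t$, scale the fibers of cones, and we write $e_t(W)$ for the resulting equivariant Euler class of a bundle $W$. The equivariant Segre class of $C_U$ will be written
\[
\sigma(t)=\sum_i\sigma_i\,t^{-(2d-1+i)}\quad,\qquad \sigma_i\in A^i_T(U)\quad.
\]
In this notation, a cone $C'$ in a vector bundle $W$ has Segre class $[C']/e_t(W)$. We refer to \cite{Fu} and \cite{EG} for the foundations.

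\subsection{Reduction to jets}
For a germ $h$ and $v\in\Cbb((x))$, define
\[
\kappa(h,v)=2^{-m_0}\mu(h,v/a)\qquad\text{if } 1\le\tau_0\le c\quad,
\]
and $\kappa(h,v)=0$ for all other germs $h$.

\begin{lemma}\label{lem:jets}
There is an integer $K\ge2$, depending only on $c$, with the following properties. The function $\kappa$ vanishes unless $v\in x^{-K}\Cbb[[x]]$. It descends to a constructible function on
\[
\Cbb[x,y]/(x^K,y^K)\ \oplus\ x^{-K}\Cbb[x]/x^K\Cbb[x]\quad,
\]
and its support in this space has codimension at least $K+1$.
\end{lemma}

\begin{proof}
If $\tau_0\le c$, then $\fm^c\subseteq(h,h_x,yh_y)$. For $K>2c$, a perturbation of $h$ in $\fm^K$ can therefore be removed modulo $\fm^{K+1}$, using a unit and a coordinate change that preserve $L$ and are trivial modulo $\fm^{K-c}$. By iteration it can be removed altogether.

For $n\gg0$, every jet of such a germ occurs at $0$ in a curve of $U$ that is transverse to $L$ elsewhere. Proposition~\ref{prop:product} then expresses $\kappa$ in terms of the multiplicity function of the finite type scheme $C$. This bounds the order of the poles. Once $K$ is also large compared with this bound, the transformations just used act trivially on the polar parts that occur. So $\kappa$ descends to jets, and it is constructible.

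Finally, consider the triples $(p,h,v)$ with $p\in L$, $h\in U$ transverse to $L$ away from $p$, and $v\in H^0(\cL(Kp))$. Inside the space of all triples, which has dimension $\dim C_U+K+1$, those for which $\kappa>0$ at $p$ map injectively to $C_U$. For $n\gg0$ the linear map taking jets at $p$ is surjective, and this gives the bound on the codimension.
\end{proof}

For $r\ge0$ and $(p_1,\dots,p_r)\in L^r$, let $G=K(p_1+\cdots+p_r)$. We define two vector bundles on $L^r$ by their fibers:
\[
W_r=H^0(\cL(G))\quad,\qquad
E_r=\bigoplus_{j<K}H^0\bigl(\cO_L(n-j)|_G\bigr)\,y^j\ \oplus\ H^0\bigl(\cL(G)/\cL(-G)\bigr)\quad.
\]
Taking jets of $h$ and $v$ defines a morphism $\mathrm{ev}:U\times W_r\to E_r$ over $L^r$.

Over distinct points $p_i$, the fiber of $E_r$ is a product of $r$ copies of the space in Lemma~\ref{lem:jets}. Let $\kappa_r$ be the product of the $r$ functions $\kappa$. Its support has codimension at least $(K+1)r$. Let $X_r$ be the cycle on $E_r$ consisting of the closures of the components of this support of codimension exactly $(K+1)r$, each weighted by the general value of $\kappa_r$ on it.

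The same construction over $(\Abb^1)^r$, with trivialized line bundles, does not involve $d$. Let $\xi_r\in\Qbb[\eps,\eta,\chi,t]$ be the equivariant class of the resulting cycle, and define
\begin{equation}\label{eq:theta}
\Theta(\eps,\eta,\chi;t)=\sum_{r\ge0}\frac{\xi_r}{r!\,\eps^r\prod_{i=1}^{Kr}(t+\psi+i\eps)}\quad.
\end{equation}
On $X_r$ we have $a(p_i)=a'(p_i)=0$ for all $i$. Hence $\xi_r$ has degree at most $(K-1)r$ in $t$, and it is divisible by $\chi(\chi-\eps)$ for $r\ge1$. So $\Theta$ is a power series in $1/t$ with coefficients in $\Qbb[\eps^{\pm1},\eta,\chi]$. It is homogeneous of degree $0$, and it is congruent to $1$ modulo $\chi(\chi-\eps)$.

\subsection{Factorization of the Segre class}

\begin{prop}\label{prop:vertex}
The series
\[
\frac{2^n}{e_t(W_0)}\;\Theta(\eps,\eta,\chi;t)\;\Theta(-\eps,\eta-\eps,\chi-n\eps;t)
\]
has coefficients in $\Qbb[\eps,\eta,\chi]$, and its restriction to $U$ is $\sigma(t)$.
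\end{prop}

\begin{proof}
We first identify $\mathrm{ev}^*X_r$. Fix a point of $U\times W_r$, at which the $p_i$ need not be distinct. Near each point of the support of $G$, consider the following analytic operations on triples $((p_i),y^2h,\omega)$:
\begin{itemize}
\item flows of vector fields tangent to $L$;
\item multiplication by units;
\item addition of a holomorphic function to $\omega$.
\end{itemize}
They preserve the distinctness of the $p_i$, and they preserve $\kappa_r$. Composing $\mathrm{ev}$ with finitely many one-parameter families of such operations, we get a germ of map $\Psi:\Omega\times U\times W_r\to E_r$, where $\Omega$ is a ball and $\Psi(0,\cdot)=\mathrm{ev}$.

With enough operations, $\Psi$ is a submersion. Indeed, the $p_i$ move freely. Infinitesimally, the operations change $h$ by elements of $(h,h_x,yh_y)$, and by Lemma~\ref{lem:versal}(a) these span all jets of $h$ together with $V_n$. The last operation changes $v$ by multiples of $a$, and these span all jets of $v$ together with $H^0(\cL(G))$, because $H^1(\cO_L(d))=0$.

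It follows that $\Psi^*X_r$ is the product of $\Omega$ with a cycle. Hence $\mathrm{ev}^*X_r$ consists of the closures of the components of $\{\kappa_r\circ\mathrm{ev}>0\}$ of codimension $(K+1)r$, weighted by $\kappa_r$. These are the components of dimension $\dim C_U$.

By Lemma~\ref{lem:versal}(a) again, $\Psi$ remains a submersion if it also records the Weierstrass polynomials of $a$, up to translation, at the zeros outside $G$. So at a general point of each component of $\mathrm{ev}^*X_r$, the curve $h$ is transverse to $L$ away from the $p_i$. At such a point, Proposition~\ref{prop:product} and Example~\ref{ex:transverse} show that $C_U$ has multiplicity $2^n\kappa_r$. Conversely, take a component of $C_U$ along which $a$ generally has exactly $r$ multiple zeros. Ordering these zeros produces components of $\mathrm{ev}^*X_r$ that cover it with total degree $r!$.

The map from $\mathrm{ev}^*X_r$ to the space of pairs $(h,\omega)$ is linear and injective on fibers, so it is compatible with Segre classes. Therefore
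\[
\sigma(t)=\sum_r\frac{2^n}{r!}\int_{L^r}\frac{[X_r]}{e_t(W_r)}\quad.
\]
Each integral has polynomial coefficients, and we compute it by localization. At a fixed point with $r_0$ of the $p_i$ at $0$ and $r_\infty$ of them at $\infty$, the cycle $X_r$ is the product of the two local cycles. There $e_t(W_r)$ is the product of $e_t(W_0)$ and of the two products appearing in the denominators of \eqref{eq:theta}. There are $r!/(r_0!\,r_\infty!)$ such fixed points, and the formula follows.
\end{proof}

\begin{lemma}\label{lem:log}
There are homogeneous polynomials $g_i\in\Qbb[\eps,\eta,\chi]$ of degree $i-1$ such that
\[
\log\Theta=\frac{\chi(\chi-\eps)}{\eps}\sum_{i\ge1}\frac{g_i}{(t+\psi)^i}\quad.
\]
\end{lemma}

\begin{proof}
We know that $\log\Theta$ is homogeneous of degree $0$ and divisible by $\chi(\chi-\eps)$. We must show that its poles along $\eps=0$ are simple. Suppose that the coefficient $F$ of some power of $1/t$ has leading term $\eps^{-r}F_0(\eta,\chi)$, with $r\ge2$ and $F_0\ne0$. By Proposition~\ref{prop:vertex},
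\[
F(\eps,\eta,\chi)+F(-\eps,\eta-\eps,\chi-n\eps)
\]
is a polynomial for all large $n$. The coefficient of $\eps^{1-r}$ in this sum is $\pm n\,\partial F_0/\partial\chi$ plus terms independent of $n$. Hence $F_0$ does not involve $\chi$. Since $F_0$ is divisible by $\chi$, it vanishes, a contradiction.
\end{proof}

\subsection{The universal series}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $Z_c\subseteq Z^\circ$ be the union of the translates of $U$. The Segre class of $B$ on $Z_c$ is obtained from $\sigma(1)$ by replacing weights with Chern classes. Explicitly, let $\pi$ be the projection from the universal line to $Z$, and let $\lambda$ be the hyperplane class of $\Pbb^2$. The substitution is
\begin{equation}\label{eq:subs}
\eps=2\lambda-\ell\quad,\qquad\eta=\lambda+\ell\quad,\qquad\chi=H-2\ell+(d-2)\lambda\quad,
\end{equation}
and the sum over the two fixed points of $L$ becomes $\pi_*$. Here $\pi_*1=0$, $\pi_*\lambda=1$, $\pi_*\lambda^2=\ell$ and $\lambda^3=\ell^3=0$. By Proposition~\ref{prop:vertex} and Lemma~\ref{lem:log}, the Segre class on $Z_c$ is $2^{d-2}\exp(\Lambda^{[c]})$, where
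\begin{equation}\label{eq:Lambda}
\Lambda^{[c]}=\pi_*\left(\chi(\chi-\eps)\sum_{i\ge1}\frac{g_i}{(1+\psi)^i}\right)-\log c(\pi_*\cL)\quad.
\end{equation}

The components of $\log c(\pi_*\cL)$ are multiples of those of the Chern character. By Grothendieck--Riemann--Roch, this term too is the push-forward of a universal series in $\eps,\eta,\chi$. So $\Lambda^{[c]}$ is the push-forward of a series in which $d$ occurs only through $d\lambda$. This gives the stated bounds on the degree in $d$.

Now take $c=2j$ and $n\ge\max(2,j)$. The non-admissible forms have codimension at least $\min(n+1,2n-1)>j$. By Lemma~\ref{lem:versal}(b), the complement of $Z_c$ in $Z$ has codimension $>j$. So $\Lambda^{[2j]}$ computes the Segre class on $Z^\circ$ in codimension $\le j$. The terms of degree $\le j$ in $\Lambda^{[2j]}$ are polynomials in $d$, determined by the Segre classes for large $d$. Hence they do not change when $j$ increases, and their limit is the required series $\Lambda$.
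\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:poly}]
A curve in $B\smallsetminus Z^\circ$ contains either a triple line or the square of a form of degree $r$, with $2\le r\le d/2$. The first locus has codimension $3d-2$. The others have codimension $2dr-(5r^2-3r)/2$, which is at least $4d-7$. For $d\ge5$ we have $4d-7\ge3d-2$. So $s_0,\dots,s_{d-2}$ are determined by the restriction of the Segre class to $Z^\circ$, and they are the degrees of the components of $2^{d-2}\exp(\Lambda)\cap[Z]$.

We have $\dim\Pbb(V_{d-2})=e/2-1$, and $H-2\ell$ is the hyperplane class of this factor of $Z$. Hence the degrees of $1,\ell,\ell^2$ with respect to $H$ are $e(e+2)/2$, $e$ and $1$. This proves \eqref{eq:degrees}.

Write $\Lambda_0=d\,\alpha+\alpha'$ with $\alpha,\alpha'\in\Qbb[[q]]$, and let $A=2\exp(\alpha)$. The right-hand side of \eqref{eq:degrees} is $A^d$ times a polynomial of degree $\le4$ in $d$ with coefficients in $\Qbb[[q]]$. The theorem now follows from \eqref{eq:defect}.

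Finally, $s_i/2^d$ is a polynomial in $d$ of degree $\le i+4$. So the $i$-th term of \eqref{eq:defect} is $2^d$ times a polynomial of degree $\le 2j+4-i$. Since $s_0/2^d=e(e+2)/8$, the corollary follows.
\end{proof}

%%%

\section{The first terms}\label{sec:first}

We now take $c=4$. Let $h$ be an admissible germ with $m_0\ge2$ that lies in neither $(x,y)^3$ nor $(y^2,x^2y,x^4)$. Up to units and coordinate changes preserving $L$, it is one of Arnold's simple boundary singularities (\cite{Ar}):
\[
A_k:\ y+x^{k+1}\ ,\qquad B_k:\ x^2+y^k\ ,\qquad C_k:\ xy+x^k\ ,\qquad F_4:\ y^2+x^3\ .
\]
In each case the subscript is $\tau_0$, and the orbit has codimension $\tau_0+1$ among all germs. The two excluded ideals have colength $6$, and their elements have $\tau_0\ge5$. So for large $n$ the complement of $U$ has codimension at least $5$, and $\Lambda^{[4]}$ agrees with $\Lambda$ through degree $4$.

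There are ten germs with $1\le\tau_0\le4$. They are listed in Table~\ref{tab:germs}, each with a curve $h$ having that germ at $0$. The curve is fixed by a one-parameter subgroup of $T$. After rescaling so that $\eps=1$, its weights are $\chi=m_0$ and the listed value of $\eta$. The curves for $B_3$ and $B_4$ meet $L$ transversally at $\infty$, and the other curves meet $L$ only at $0$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\[
\begin{array}{c|c|cc|cccc|c}
 & h & \chi & \eta & \Gamma_1 & \Gamma_2 & \Gamma_3 & \Gamma_4 & \Theta|_{t=0}\\ \hline
A_1 & yz+x^2 & 2 & 2 & 3/2 & 0 & 0 & 0 & 7/6\\
B_2 & x^2+y^2 & 2 & 1 & 3/2 & 2 & 0 & 0 & 5/4\\
B_3 & x^2z+y^3 & 2 & 2/3 & 3/2 & 8/3 & 20/9 & 0 & 13/10\\
B_4 & x^2z+xy^2 & 2 & 1/2 & 3/2 & 3 & 15/4 & 9/4 & 4/3\\
A_2 & yz^2+x^3 & 3 & 3 & 9/2 & 21/4 & 0 & 0 & 11/8\\
C_3 & xyz+x^3 & 3 & 2 & 9/2 & 45/4 & 39/4 & 0 & 3/2\\
F_4 & y^2z+x^3 & 3 & 3/2 & 9/2 & 57/4 & 207/8 & 117/8 & 8/5\\
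A_3 & yz^3+x^4 & 4 & 4 & 9 & 111/4 & 57/2 & 0 & 13/8\\
C_4 & xyz^2+x^4 & 4 & 3 & 9 & 159/4 & 171/2 & 135/2 & 143/80\\
A_4 & yz^4+x^5 & 5 & 5 & 15 & 345/4 & 885/4 & 210 & 323/168
\end{array}
\]
\caption{The ten test curves. The last five columns are used in the proof of Proposition~\ref{prop:g}.}\label{tab:germs}
\end{table}

\begin{lemma}\label{lem:shape}
For $c=4$,
\[
\Theta=\sum_{k\ge0}\frac{\Gamma_k}{(t+\psi+\eps)(t+\psi+2\eps)\cdots(t+\psi+k\eps)}\quad,
\]
where $\Gamma_0=1$ and $\Gamma_k\in\Qbb[\eps^{\pm1},\eta,\chi]$ is homogeneous of degree $k$. At the weights of a germ in Table~\ref{tab:germs}, we have $\Gamma_k=0$ for $k>\tau_0$.
\end{lemma}

\begin{proof}
Let $h$ be one of the ten germs, and normalize $\eps=1$. For any unit $u(x)$, the substitution $(x,y)\mapsto(ux,u^\eta y)$ multiplies $y^2h$ by $u^\phi$. So $\mu(h,\omega)$ is invariant under $\omega(x)\mapsto u^{-\phi}\omega(ux)$. This sends $x^{-i}$ to $u^{-\phi-i}x^{-i}$, and $\phi+i>0$. Hence $\mu(h,\omega)$ depends only on the order of the pole of $\omega$.

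The support of $\kappa$ is therefore a finite union of sets, each defined by the type of $h$ and a condition on the order of $v$. In the closure of a component of codimension $K+1$, the section $v$ ranges over $x^{-\tau_0}\Cbb[[x]]$.

Consider a component of the local cycle defining $\xi_r$, along which the germs have invariants $\tau_{p_1},\dots,\tau_{p_r}$ with sum $k$. It lies over a subvariety $Y$ of codimension $k+r$ in the space of the $p_i$ and the jets of $h$. Over $Y$, it is the subbundle where $v\prod(x-p_i)^{\tau_{p_i}}$ is regular. Its class is therefore $[Y]\prod_{i=k+1}^{Kr}(t+\psi+i\eps)$. Substituting in \eqref{eq:theta} gives the first assertion.

If $k>\tau_0$, then by semicontinuity of $\sum\tau_p$ the point $(0,\dots,0;h)$ is not in $Y$. This point is fixed by the one-parameter subgroup attached to $h$, so $[Y]$ vanishes at the corresponding weights.
\end{proof}

\begin{lemma}\label{lem:one}
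At the weights of a germ in Table~\ref{tab:germs}, with $\eps=1$ and $\chi=m$,
\[
\Theta|_{t=0}=\prod_{i=1}^m\frac{2\eta+m+i}{2\eta+2i}\quad.
\]
\end{lemma}

\begin{proof}
Let $f=y^2h$, with $h\in U$ as in the table. We restrict all equivariant classes to this fixed point. At $\infty$ the factor $\chi(\chi-\eps)$ vanishes, so the second factor $\Theta$ in Proposition~\ref{prop:vertex} equals $1$. Thus $\sigma(t)=2^n\Theta/e_t(W_0)$.

Choose $d+1$ eigenfunctions in the ideal of $\hat B$ with independent differentials at $f$. In an invariant neighborhood of $f$ they define a smooth variety $Y\supseteq\hat B$, with normal space $H^0(\cO_L(d))$. By \cite[Example~4.2.6]{Fu}, the equivariant Segre class of $\hat B$ in $Y$ is
\[
\sigma'(t)=e_t\bigl(H^0(\cO_L(d))\bigr)\,\sigma(t)\quad.
\]

Next, choose eigenfunctions minimally generating the ideal of $\hat B$ in $Y$ at $f$. They form an invariant section of a trivial bundle $W$. By \eqref{eq:split}, the weights of $W$ are weights of polar parts. They are among the positive numbers $\phi+i$ with $i\ge1$, together with $2(\eta-2)$ if $h$ passes through $\infty$. None of them is zero.

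The normal cone of $\hat B$ in $Y$ is the limit of the graphs of multiples of this section. So its class in $W$ specializes at $t=0$ to the Euler class $e(W)$. Let $N$ be the normal space at $f$ of the smooth variety $\hat B_{\rm red}$ in $Y$. It follows that $e(N)\,\sigma'(t)$ is a rational function of $t$ with value $1$ at $t=0$.

We have
\[
N=yV_{d-1}/(y^2V_n+yhV_1)\quad.
\]
Its weights are $\eta+i$ for $1\le i\le m$, together with $\eta-2$ if $h$ passes through $\infty$. The weights of $W_0/aH^0(\cO_L(d))$ are $2\eta+m+i$ for $1\le i\le m$, together with $2(\eta-2)$ in the same case. When the weights at $\infty$ occur we have $n=m+1$, and they cancel the extra factor $2$. So in all cases
\[
2^m\prod_{i=1}^m\frac{\eta+i}{2\eta+m+i}\cdot\Theta|_{t=0}=1\quad.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:g}
For $c=4$, and with $\beta=\chi-\eta$, the polynomials of Lemma~\ref{lem:log} are
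\begin{align*}
g_1&=\frac34\quad,\qquad g_2=\beta-\frac{4\chi+13\eps}{16}\quad,\\
g_3&=\frac52\beta^2-\frac{11\chi+34\eps}8\,\beta-\frac{7\chi^2-41\chi\eps-24\eps^2}{32}\quad,\\
g_4&=9\beta^3-\frac{31\chi+101\eps}4\,\beta^2-\frac{8\chi^2-255\chi\eps-258\eps^2}{16}\,\beta
+\frac{53\chi^3+6\chi^2\eps-529\chi\eps^2+\eps^3}{128}\quad.
\end{align*}
\end{prop}

\begin{proof}
Set $\eps=1$. Comparing Lemmas~\ref{lem:log} and~\ref{lem:shape}, we see that $\Gamma_k-\chi(\chi-1)g_k$ is determined by $g_1,\dots,g_{k-1}$. Once these are known, Lemmas~\ref{lem:shape} and~\ref{lem:one} determine the value of $\Gamma_k$, hence of $g_k$, at every point $(\chi,\eta)$ of the table with $\tau_0\le k$.

For $k\le4$, there are $k$ such points on the line $\chi=2$, there are $k-1$ on the line $\chi=3$, and so on down to one point on the line $\chi=k+1$. A polynomial of degree $\le k-1$ that vanishes at all of them vanishes successively on each of these $k$ lines, so it is zero. Thus the three lemmas determine $g_1,\dots,g_4$, and it suffices to check that the stated polynomials satisfy them.

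Let $\chi_i=\chi(\chi-1)\cdots(\chi-i+1)$. Exponentiating, the stated $g_i$ give
\begin{align*}
\Gamma_1={}&\tfrac34\chi_2\quad,\qquad
\Gamma_2=\tfrac78\chi_3+\tfrac9{32}\chi_4+\beta\chi_2\quad,\\
\Gamma_3={}&\tfrac{19}{16}\chi_4+\tfrac{21}{32}\chi_5+\tfrac9{128}\chi_6
+\beta\bigl(\tfrac{13}8\chi_3+\tfrac34\chi_4\bigr)+\tfrac52\beta(\beta-1)\chi_2\quad,\\
\Gamma_4={}&\tfrac74\chi_5+\tfrac{163}{128}\chi_6+\tfrac{63}{256}\chi_7+\tfrac{27}{2048}\chi_8
+\beta\bigl(\tfrac{45}{16}\chi_4+\tfrac{67}{32}\chi_5+\tfrac9{32}\chi_6\bigr)\\
&+\beta(\beta-1)\bigl(\tfrac32(6\beta-\chi-6)\chi_2+\tfrac{13}4\chi_3+\tfrac{19}8\chi_4\bigr)\quad.
\end{align*}
Their values are recorded in Table~\ref{tab:germs}, and they vanish for $k>\tau_0$. In each row, both the sum $\sum_k\Gamma_k/((\psi+1)\cdots(\psi+k))$ and the product in Lemma~\ref{lem:one} equal the last entry. For instance, for $C_3$ we have $\psi=10$ and
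\[
1+\frac{9/2}{11}+\frac{45/4}{11\cdot12}+\frac{39/4}{11\cdot12\cdot13}=\frac32=\frac{8\cdot9\cdot10}{6\cdot8\cdot10}\quad.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expl}]
Let $\gamma=2H+(d-3)\ell$. The Chern roots of $\pi_*\cL$ are $\gamma+i\eps$ for $|i|\le d-1$, and $\eps^2=-3\ell^2$. Therefore
\[
\log c(\pi_*\cL)=(2d-1)\log(1+\gamma)+\frac{d(d-1)(2d-1)}2\cdot\frac{\ell^2}{(1+\gamma)^2}\quad.
\]
Substitute this expression, Proposition~\ref{prop:g} and \eqref{eq:subs} into \eqref{eq:Lambda}. The polynomial $g_i$ contributes only in degrees $\ge i$, and expanding through degree $4$ gives the stated formula.
\end{proof}

\begin{example}
No known characteristic number was used in the computation, so Zeuthen's list for quartics provides a test. For $d=4$, Theorems~\ref{thm:exp} and~\ref{thm:expl} give the degrees $336$, $-4608$, $34648$ along the curves with a double line. Their contribution to $\Delta_2(4)$ is $221272$, which is the value of \eqref{eq:third} at $d=4$.

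In this degree the double conics also contribute to $\Delta_2$. They form a locus of codimension $9$ and degree $2^5$. At a general point of this locus, the ideal of $B$ has the same integral closure as the square of the ideal of the locus (\cite[\S3.1]{Kr}), so the multiplicity is $2^9$. We obtain
\[
N_9(4)=6^9-221272-2^{14}=9840040\quad.
\]
This is Zeuthen's number (\cite{Vakil}).
\qede\end{example}

\begin{remark}
Section~\ref{sec:univ} makes no assumption on the singularities of $h$ along $L$, whereas Lemma~\ref{lem:shape} uses that they are quasihomogeneous. An effective description of $\mu(h,\omega)$ for arbitrary germs would determine all the coefficients of the series in Theorem~\ref{thm:main}.
\qede\end{remark}

%%%

\end{document}
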